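# QUANTUM BARRIERS ABOVE THE CANTORI BORDER IN THE STADIUM BILLIARD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quantum stadium billiard with short straight sides $2\epsilon$, at wavenumbers $k$ where the classical flux through cantori, $x=k\epsilon^{3/2}$, exceeds a Planck cell. We prove that barriers in angular momentum exist up to $x=\epsilon^{-c}$, with $c>0$, and that they hold far beyond the Heisenberg time. They are created by a quantum resonance inside the separatrix layers and have no classical counterpart. It follows that almost all eigenstates in this range are localized, unless the levels form clusters of unbounded size.

## I. INTRODUCTION

The first study of the quantized standard map [1] revealed two departures from classical diffusion. For typical parameters the diffusion stops, which is dynamical localization. When the phases of free rotation are commensurate with $2\pi$ the energy grows faster than classically, which is quantum resonance [2]. The two effects are usually regarded as opposites. Here we show that in a conservative system the second can produce the first.

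Localization in the nearly circular stadium was detected in [3]. Casati and Prosen [4] then distinguished a perturbative border $k\sim\epsilon^{-1}$, a cantori border $k\sim\epsilon^{-3/2}$ and an ergodicity border $k\sim\epsilon^{-5/2}$. Below the cantori border their computed eigenstates are confined by classical cantori, in agreement with the flux criterion of MacKay and Meiss [5]. Above it they regard the barriers as open, and attribute the remaining localization to the arrest of diffusion.

Prange, Narevich and Zaitsev [6] constructed quasiclassical states on the resonances, and expected their expansion to fail at $k\sim\epsilon^{-2}$. Later work examined the quantized stadium map [7], the statistics of localization measures [8], and the opening of a single partial barrier when its flux passes a Planck cell [9].

These results rest on numerical data and physical estimates. The known theorems on stadium eigenfunctions concern a fixed shape, where almost all states are ergodic [10] and exceptional states exist [11]. They do not say where localization ends. We know of no proof of localization above the cantori border.

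In this paper we prove that barriers persist a power of $\epsilon$ beyond this border, for the exact Dirichlet problem. Near the separatrix of a resonance the motion follows a separatrix map [12] whose twist grows without bound. At a distance of order $1/x$ from the separatrix, the quantized map is at quantum resonance. It then acts as a linear kicked rotor, which localizes for kicks of any strength.

Several ingredients are borrowed: the quantized separatrix and Kepler maps [13], the solution of the linear rotor [14], the disappearance of the twist at quantum resonance [15], and the criteria of Thouless and of Simon and Spencer for decoupling at a barrier [16]. The new elements are the resonant barrier and the proof that it works in the billiard.

## II. THE CLASSICAL STADIUM BILLIARD

The stadium $\Omega$ has caps of radius 1 and straight sides of length $2\epsilon$. It contains the unit disc $D$. We take polar angles modulo $\pi$, with the straight side crossed by $\theta=0$. We call this point the *kink*. The wall is
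$$r(\theta)=1+\epsilon\rho(\theta)+O(\epsilon^2),\qquad \rho=|\sin\theta| .$$
Here $r'=O(\epsilon)$, while $r''$ is $O(\epsilon)$ on the arcs and $O(1)$ on the straight side.

Throughout, $h=\epsilon^{1/2}$ and $x=kh^3$. We use two large parameters, $X=\epsilon^{-c}$ and an integer $M\asymp X^{C_0}$, and we put $\nu=M^{-10}$. We assume $1/2\le x\le 3X$. The numbers $C_0$ and $c$ are fixed in Sec. VI.

The letter $C$ denotes varying exponents that are independent of $C_0$, of $c$ and of the resonance considered. Constants hidden in $\lesssim$ and $O$ may depend on all three. A term is *negligible* if it is $O(h^n)$ for every $n$. Since $X$ is a fixed power of $1/h$, a rapidly decaying function of scale $X^C$ is negligible beyond $X^{C+1}$.

A chord is described by its angular momentum $l$ and by the polar angle $\varphi$ of its point nearest to the origin. Put $z=kr(\theta)$, $\dot z=dz/d\theta$ and $\tan\gamma=\dot z/z$. The two chords that meet the wall at $\theta$ under the angle $\beta$ are
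$$(\varphi_1,l_1)=\big(\theta-\beta-\gamma,\ z\cos(\beta+\gamma)\big),\qquad(\varphi_2,l_2)=\big(\theta+\beta-\gamma,\ z\cos(\beta-\gamma)\big).\tag{1}$$
The momentum conjugate to $\theta$ is $\mu=(z^2+\dot z^2)^{1/2}\cos\beta$.

Consider a resonance $\beta_0=\pi p/2q$, with $0<p<q$ coprime and $q$ odd. Put $L_0=\cos\beta_0$, $s=\sin\beta_0$ and $l=k(L_0-hP)$. By (1), one bounce adds $2\beta_0+2hP/s$ to $\varphi$ and $-2hs\rho'(\theta)$ to $P$, up to $O(h^2)$.

The points $i\pi/q$ cut the wall into $q$ *cells*. Within the cells, $q$ bounces equal, up to $O(h^2)$, the time-$h$ flow of the pendulum
$$\mathcal H_0=\frac{qP^2}{s}+2sV(\theta),\qquad V=\sum_{i=0}^{q-1}\rho\Big(\theta+\frac{i\pi}{q}\Big)=\frac{\cos(\theta-\pi/2q)}{\sin(\pi/2q)}\quad\Big(0\le\theta\le\frac{\pi}{q}\Big).$$

Continue each arc analytically past its ends. The $q$-bounce map on a slightly enlarged cell is then analytic, area preserving and close to the identity. Such a map agrees to any order in $h$ with the flow of an autonomous Hamiltonian [17]. We carry this Hamiltonian to the other cells by the bounces. This gives, on each enlarged cell, a smooth function $\mathcal H(\varphi,P)=\mathcal H_0+O(h)$ that changes by $O(h^4)$ in a bounce.

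Take the orbit with $P>0$ whose energy lies $\delta$ above the separatrix. It crosses a cell in the time
$$T(\delta)=\int_0^{\pi/q}\Big[\frac{4q}{s}\big(\delta+2s(\max V-V)\big)\Big]^{-1/2}d\theta .$$
The function $|T'|$ decreases from $\infty$ to $0$, and is of order $1/\delta$ for small $\delta$. We select the energy $\mathcal H_*$ by the **resonance condition**
$$2\pi|T'|=(1+\nu)\,x .\tag{2}$$

Then $\delta\asymp1/x$, and $P\gtrsim x^{-1/2}$ along the orbit. Also $T=\lambda_0^{-1}\ln(1/\delta)+O(1)$, where $\lambda_0$ is the instability exponent at the top of the pendulum. By Gronwall's inequality the linearized flow is therefore $O(X^C)$.

Let $P_*$ be the momentum of this orbit at the ends of the cell, and put
$$l_*=k(L_0-hP_*),\qquad d=2qP_*/s\asymp1,\qquad \kappa=2sx .$$

Since $q$ is odd, $\theta=\pi/2$ is the centre of a cell. The *reference orbit* is the true billiard orbit that bounces there at time $t=0$ with pendulum energy $\mathcal H_*$. Until it reaches the kink, it follows the pendulum within $O(hX^C)$. By symmetry, $\theta_{-t}=-\theta_t$ and $\mu_{-t}=\mu_t$.

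## III. THE QUANTUM DYNAMICS

As in [4], we consider the odd-odd Dirichlet eigenfunctions $\psi_n$. They are real, normalized and extended by zero. We write $E_n=k_n^2$, so that the mean level spacing and the Heisenberg time are of order one.

The localization length $\ell_n$ is the least number of values of $|l|$ that carry 99% of the probability of $\psi_n$. We put $\sigma_n=\ell_n/k_n$. An ergodic state has $\sigma_n$ of order one.

For an interval $I$, let $\Pi_n$ project on the angular momenta with $|l|/\lfloor k_n\rfloor\in I$. Let $Q_n$ project on the eigenstates with $|E_m-E_n|\le\epsilon^c$, and let $\mathcal N_n\ge1$ be their number. Brackets denote the average over $K\le k_n<2K$.

**Theorem.** *There is an absolute constant $c>0$ with the following property. Let the two ends of $I$ be of the form $\cos(\pi p/2q)$, with $q$ odd and $0<p<q$. For all small $\epsilon$ and all $K$ with*
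$$\epsilon^{-3/2}\le K\le\epsilon^{-3/2-c},$$
*one has*
$$\big\langle\|(1-Q_n)\Pi_n\psi_n\|^2\big\rangle\lesssim\epsilon^c .\tag{3}$$

Thus the part of an eigenstate that lies in $I$ is itself stationary, to within $\epsilon^c$ level spacings. Under the Schrödinger evolution it changes only by a phase for all times $t\ll\epsilon^{-c}$, up to an error that vanishes in the mean. In particular it stays in $I$ for many Heisenberg times.

**Corollary.** *In the same range of $K$, for every $\delta_0>0$, the fraction of states with $\sigma_n>\delta_0\mathcal N_n$ tends to zero as $\epsilon\to0$.*

Poisson, Wigner and intermediate level statistics all give $\mathcal N_n=1$ for almost all $n$. In each of these cases $\sigma_n\to0$ for almost all states. Without any assumption, ergodic eigenstates and Wigner statistics cannot both hold in this range.

We shall use that the Dirichlet heat kernel is bounded by the free one, so that $\sum_{k_n\le3K}\psi_n^2\lesssim K^2$ pointwise. By comparison with discs, the number of levels in the average is $\asymp K^2$. Hence, for $B\subset\Omega$,
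$$\big\langle\|\psi_n\|^2_{L^2(B)}\big\rangle\lesssim{\rm area}(B).\tag{4}$$

*Proof of the Corollary.* Fix an odd prime $q$. The points $\cos(\pi p/2q)$ cut $[0,1+1/q]$ into intervals of length $O(1/q)$. Let $\Pi^i$ be the projectors for the interior intervals.

By (3) and Markov's inequality, $\sum_i\|(1-Q_n)\Pi^i\psi_n\|^2=o(1)$ for almost all $n$. The vectors $\Pi^i\psi_n$ are orthogonal and ${\rm Tr}\,Q_n=\mathcal N_n$. So at most $2\mathcal N_n$ of them have half of their weight in the range of $Q_n$. All the others together have weight $o(1)$.

Components with $|l|>(1+1/q)\lfloor k_n\rfloor$ obey $r\partial_r\ln J_l(k_nr)\ge(l^2-k_n^2)^{1/2}$ in $D$. They are thus concentrated in $r>1-K^{-1/2}$, and by (4) their mean weight is $o(1)$.

Adding the two end intervals, we get $\sigma_n\le{\rm const}\cdot\mathcal N_n/q$ for almost all $n$, with an absolute constant. Since $q$ is arbitrary, the claim follows. ∎

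## IV. THE QUANTUM FLUX THROUGH A CURVE

We fix an integer $k_0$ and work with the states $k_0\le k_n<k_0+1$. The quantities $x$, $\mathcal H_*$, $d$ and $\kappa$ are evaluated at $k_0$.

Let $f_n(\theta)$ be the normal derivative of $\psi_n$, divided by $k_n$ and multiplied by the arc length per unit angle. Barnett and Hassell [18] proved that, in any unit interval of $k$,
$$\sum_m|(f_m,g)|^2\lesssim\|g\|^2\qquad\text{for all }g\in L^2(d\theta).\tag{5}$$
Their constant depends only on bounds for an outgoing vector field. We may take the field $\vec r$, so the constant is uniform in $\epsilon$.

For an operator family $Z(k)$, write $Z(k_n)=Z(k_0)+\int_{k_0}^{k_n}\partial_kZ\,dk$. Then (5) gives, in Hilbert–Schmidt norms,
$$\sum_n\|Z(k_n)f_n\|^2\lesssim\sup_k\big(\|Z\|_{HS}^2+\|\partial_kZ\|_{HS}^2\big).\tag{6}$$

If $U$ solves the Helmholtz equation at $k_n$ and has boundary value $g$, Green's formula reads
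$$(E_n-E_m)(\psi_m,U)=k_m(f_m,g).\tag{7}$$

Let $H_l^\pm$ be the Hankel functions. For coefficients $\mathbf c$ supported where $l/k$ lies in a compact part of $(0,1)$, put
$$B_\pm\mathbf c(\theta)=\tfrac12\sum_lc_lH_l^\pm(kr(\theta))e^{il\theta}.$$
The solution $\sum c_lJ_l(kr)e^{il\theta}$ has boundary value $(B_++B_-)\mathbf c$. So (7) with $m=n$ gives $B_+^*f_n=-B_-^*f_n$ at $k=k_n$.

By Graf's addition theorem [19], $\psi_n=\sum c_lJ_l(k_nr)e^{il\theta}$ in $D$. In the above range of $l$ the coefficients are
$$\mathbf c_n=-\tfrac{i}{2}k_nB_+^*f_n .$$

We now cut the eigenstate along two curves, one at each end of $I$. At each end put $\mathcal E=(x/h)(\mathcal H_*-\mathcal H)$. The versions of $\mathcal E$ in adjacent cells differ by $O(x)$ within a distance $h$ of their common boundary, and we join them there by a smooth cutoff.

The curve is $\mathcal E=2\pi j_0$, where the integer $j_0\in[1,M^{10}]$ is its *location*. Near the curve $\partial_l\mathcal E\gtrsim hX^{-C}$. Within $hX^C$ of a cell boundary, $\mathcal E=dh(l-l_*)+O(X^C)$.

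Let $a(\varphi,l)$ equal 1 between the two curves and 0 outside them. Across each curve let it be a fixed smooth step in the variable $\mathcal E-2\pi j_0$. It varies on the scales $hX^{-C}$ in $\varphi$ and $X^{-C}/h$ in $l$.

Its Weyl quantization is $A_{ll'}=\hat a(l-l',(l+l')/2)$, where the hat denotes Fourier coefficients in $\varphi$. We drop the negligible entries with $|l-l'|>X^C/h$. The Calderón–Vaillancourt theorem [20] gives $\|A\|\lesssim X^C$.

The cut state $U_n^0=\sum(A\mathbf c_n)_lJ_l(k_nr)e^{il\theta}$ has the exact boundary value
$$-\tfrac i2\,\mathcal J(k_n)f_n,\qquad\mathcal J=k\,(B_+AB_+^*-B_-AB_-^*).\tag{8}$$

For a family $g_n$ of boundary functions, let $|||g|||$ be the trace norm of the operator that sends the $n$th basis vector to $g_n$. For the family (8), this norm plays the role of the flux in Planck cells.

To estimate it we cut the wall smoothly into *strips* of width of order $h$. Give a strip a centre $(\theta_0,\mu_0)$. A function $g$ on it has the *profile*
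$$y\mapsto h^{1/2}e^{-i\mu_0hy}g(\theta_0+hy).$$
We write $\eta=-i\partial_y$, and denote Sobolev norms of the profile by $\|g\|_{3/4}$ and $\|g\|_{5/8}$.

On a bounded interval the embedding of $H^{5/8}$ in $L^2$ is Hilbert–Schmidt. So if $g_n$ is split into pieces on strips that do not depend on $n$, then
$$|||g|||\lesssim\sum_{\rm strips}\Big(\sum_n\|\text{piece of }g_n\|_{5/8}^2\Big)^{1/2}.\tag{9}$$

**Lemma 1.** *Apart from a family with $|||\cdot|||\lesssim X^Ch^{1/4}$, the function $\mathcal J(k_n)f_n$ is a sum of $O(X^C)$ pieces $G_n$. Each piece lies on a fixed strip within $hX^C$ of a cell boundary, centred on one of the two curves. It satisfies $\sum_n\|G_n\|_{3/4}^2\lesssim X^C$.*

The proof is in Sec. VII A. The lemma bounds the flux by a power of $X$, which is not small. We next cancel these pieces.

## V. QUANTUM RESONANCE IN THE SEPARATRIX LAYER

In this section profiles at the cell boundaries are taken with $\mu_0=l_*$. Sobolev norms are centred at the frequency $\eta=2\pi j_0/d$ of the curve.

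A wave that travels along a chord has boundary values at the two ends of the chord only. By chaining chords we can cancel the values at all intermediate bounces. This gives two propagation rules, which are derived in Sec. VII B.

*Near the kink.* A wave that leaves the kink with profile $b$ returns after $q$ chords with profile
$$\mathcal Ub(y)=\exp\Big(i\chi+\frac{i\kappa}2\big(|y|+|y-d|\big)\Big)\,b(y-d),\tag{10}$$
where $\chi\in[0,2\pi)$ depends on $k$. The boundary value of this chain is $\mathcal Ub-b$.

Put $S_\pm=\chi y/d\pm\kappa y^2/2d$. Let $v$ be the 1-periodic function with
$$v(\tau)=\kappa d\,\tau(1-\tau)\qquad(0\le\tau\le1).$$
Define $S=S_-$ for $y\le0$ and $S=S_++v(y/d)$ for $y\ge0$. Direct substitution shows that $e^{-iS}\mathcal Ue^{iS}$ is the translation by $d$.

*Along the reference orbit.* Choose a bounce at $\theta=-hy_+$, with $y_+=M^{C_1}+O(1)$. Here $C_1$ is a large fixed exponent. A packet $b$ that leaves from the mirror bounce, at $y=y_+$, crosses the cells and arrives near $y=-y_+$ with profile
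$$\mathcal Mb=e^{iS_-}\,e^{i\Theta(d\eta/2\pi)}\,e^{-iS_+}b,\qquad\Theta(j)=\Theta_0+\Theta_1j+\pi(1+\nu)j^2 .\tag{11}$$
The boundary value of this chain is $\mathcal Mb-b$. The real numbers $\Theta_0$ and $\Theta_1$ depend on $k$ but not on $j_0$.

The errors of both rules are $O(h^{1/4}M^C)$, in the $H^{5/8}$ norm summed over strips.

The kick $v$ and the phase $\Theta$ form the quantum separatrix map. Its classical stochasticity parameter is of order $x$. For integer $j$, however, $\pi j^2\equiv\pi j$ modulo $2\pi$. Condition (2) thus reduces the twist to the tiny number $\nu$, and we are left with a linear rotor.

**Lemma 2.** *Let $\Theta(j)$ act on the Fourier coefficients of 1-periodic functions. For any $\Theta_0$ and $\Theta_1$, all locations $j_0$ except a fraction $O(M^{-1/300})$ have the following property. For every $F\in H^{3/4}$ there is a smooth $\Psi$ with*
$$\big\|(e^{i\Theta}-e^{-iv})\Psi-F\big\|_{5/8}\lesssim X^3M^{-1/100}\|F\|_{3/4}.$$
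*The norms are centred at the harmonic $j_0$. The $n$th derivative of $\Psi$ is $O(M^{C(n+1)}\|F\|_{3/4})$.*

The proof is in Sec. VII C. We call such a location *good* for $k$.

**Lemma 3.** *Let $G_n$ be one of the pieces of Lemma 1, and keep only those $n$ for which $j_0$ is good for $k_n$. There are Helmholtz solutions $W_n$ at $k_n$ with $\|W_n\|_{L^2(\Omega)}\lesssim h^{-1}M^C\|G_n\|_{3/4}$ and*
$$|||\,W|_{\partial\Omega}-G\,|||\lesssim X^CM^{-1/100}+h^{1/4}M^C .$$

*Proof.* We drop the index $n$ and normalize $\|G\|_{3/4}=1$.

First mollify $G$ on the scale $M^{-8}$, at a cost $O(M^{-1})$ in $H^{5/8}$. If $G$ lies at a cell boundary other than the kink, send it to the kink along fewer than $q$ chords. This translates the profile and multiplies it by a phase with Lipschitz constant $O(x)$. We may therefore assume that $G$ lies at the kink, in $|y|\le X^C$, with $\|G\|_{3/4}\lesssim X^C$.

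Define the periodization $\mathcal PF(\tau)=\sum_jF(d(\tau+j))$. Fix a smooth, compactly supported $\Lambda$ with $\mathcal P\Lambda=1$. Apply Lemma 2 to $F=\mathcal P(e^{-iS}G)$, whose norm is $O(X^C)$. Call the resulting error $\varrho=(e^{i\Theta}-e^{-iv})\Psi-F$, and put
$$b_0=e^{iS_+}\Lambda(y-y_+)\Psi(y/d),\qquad R=e^{iS}\Lambda(y)\varrho(y/d).$$
Then $R$ is supported in $|y|\lesssim1$, and $\|R\|_{5/8}\lesssim X^CM^{-1/100}$.

The packet $b_0$ lies in $y>0$. Up to a negligible tail, $\mathcal Mb_0$ lies in $y<0$. Hence
$$\mathcal P(e^{-iS}b_0)=e^{-iv}\Psi,\qquad\mathcal P(e^{-iS}\mathcal Mb_0)=e^{i\Theta}\Psi .$$
The second identity holds because the Fourier coefficients of a periodization are samples of the Fourier transform.

It follows that $Y=e^{-iS}(G+R+b_0-\mathcal Mb_0)$ has zero periodization, up to negligible terms. Therefore
$$b=-e^{iS}\sum_{j\ge0}Y(y-jd)$$
is negligible outside $|y|\le2y_+$. It has $H^{3/4}$ norm $O(M^C)$, and it satisfies
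$$(\mathcal Ub-b)+(\mathcal Mb_0-b_0)=G+R .$$

Rule (10) requires $e^{i\kappa|y|/2}b$ to be smooth. We cut this function off and mollify it on a scale $M^{-C}$. With $C$ large, the added error is $O(M^{-1})$.

Let $W$ be the sum of all these chains. It contains $O(M^C/h)$ chords, each with $L^2(\Omega)$ norm $O(M^C)$.

All the errors lie on strips that do not depend on $n$, and the bounds are uniform in $k$. We restore the factor $\|G_n\|_{3/4}$ and apply (9) and Lemma 1. ∎

## VI. LOCALIZATION ABOVE THE CANTORI BORDER

We now prove the Theorem. Average Lemma 2 over the states of the unit window. This shows that we can choose the two locations so that both are good for all $n$, except a fraction $O(M^{-1/300})$. The exceptional states contribute at most this fraction to (3), and we discard them.

Let $U_n=U_n^0+\frac i2\sum W_n$, where the sum is over the pieces. Let $g_n$ be the boundary value of $U_n$. By (8) and Lemmas 1 and 3,
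$$|||g|||\lesssim X^CM^{-1/100}+h^{1/4}M^C .$$
Choose $C_0\ge300$ so large that the first term is $O(X^{-2})$. Then choose $c$ so small that $h^{1/4}M^C\le X^{-2}$ for all the exponents $C$ that occur. We obtain
$$|||g|||\lesssim X^{-2}=\epsilon^{2c}.\tag{12}$$
The flux has become much smaller than a Planck cell.

Next we compare $U_n$ with the projected eigenstate. Let $\Pi^+$ be the part of $\Pi_n$ with $l>0$, which is the same for all $n$ in the window. Put $\xi_n=\|U_n-\Pi^+\psi_n\|_{L^2(\Omega)}$. There are three contributions to $\sum_n\xi_n^2$.

- In $D$, the difference $U_n^0-\Pi^+\psi_n$ has coefficients $(A-\Pi^+)\mathbf c_n$. These involve only $O(kh)$ values of $l$. For each of them (6) gives $\sum_n|c_{n,l}|^2\lesssim k$, while $\|J_l\|^2\lesssim1/k$. The contribution is $O(X^Ckh)$.
- In $\Omega\setminus D$, the same bounds give $O(X^Ck\epsilon)$ for $U_n^0$. The norm of $\Pi^+\psi_n$ outside $D$ is at most that of $\psi_n$, which is controlled by (4).
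- The corrections $W_n$ contribute $O(M^Ch^{-2})$, which is $O(M^Ckh)$.

After summing over the windows we have $\langle\xi_n\rangle\lesssim X^{-1}$.

Write $\Pi_{mn}=(\psi_m,\Pi^+\psi_n)$, $\Delta_{mn}=E_n-E_m$ and $\Gamma=X^{-1}$. For the distant levels, with $|k_m-k_0|>2$, Eqs. (5) and (7) give $\sum_m|(\psi_m,U_n)|^2\lesssim\|g_n\|^2$. Their total contribution to $\sum|\Pi_{mn}|^2$ is thus $O(|||g|||^2+\sum\xi_n^2)$.

For the remaining levels, (7) and the Cauchy–Schwarz inequality give
$$\sum_{m,n}|\Pi_{mn}|^2\frac{\Delta_{mn}^2}{\Delta_{mn}^2+\Gamma^2}\le\Big|\sum_{m,n}\overline{\Pi_{mn}}\,k_m(f_m,g_n)\int_0^\infty e^{-\Gamma t}\sin(\Delta_{mn}t)\,dt\Big|+\sum_n\xi_n .$$

The matrix $\Pi_{mn}$ has operator norm at most 1. By (5), the matrix $k_m(f_m,g_n)$ has trace norm $O(k|||g|||)$. Multiplication of the entries by $e^{\pm i\Delta_{mn}t}$ preserves both norms. So by (12) the first term on the right is
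$$O(k|||g|||/\Gamma)=O(kX^{-1}).$$

We sum over the $O(K)$ windows and divide by the number of levels:
$$\Big\langle\sum_{|E_m-E_n|>\Gamma}|\Pi_{mn}|^2\Big\rangle\lesssim X^{-1}.$$
By reflection symmetry, $(\psi_m,\Pi_n\psi_n)=2\Pi_{mn}$. The part of $\Pi_n\psi_n$ outside $\Omega$ has mean square norm $O(\epsilon)$, by (4). This proves (3). ∎

## VII. ANALYTICAL METHODS

We use Debye's expansion [19]. For $l=z\cos\alpha$, with $\alpha$ in a compact part of $(0,\pi/2)$, one has $H_l^\pm(z)=|H|e^{\pm i\vartheta}$, where
$$|H|^2=\frac{2+O(z^{-2})}{\pi z\sin\alpha},\qquad\vartheta=z\sin\alpha-l\alpha-\frac\pi4+O(z^{-1}).$$
The expansion can be differentiated and continued to any order. To leading order, $\partial_l\vartheta=-\alpha$ and $\partial_z\vartheta=\sin\alpha$.

### A. Computation of the flux kernel

We prove Lemma 1. Put $l=\lambda+m/2$ and $l'=\lambda-m/2$. Let $\Delta=\theta-\theta'$ and $\zeta=z(\theta)-z(\theta')$, and let $\bar\theta$ and $\bar z$ be the corresponding mean values. The kernel of $\mathcal J$ is
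$$\frac k4\sum_{m,\lambda}\hat a(m,\lambda)e^{i\lambda\Delta+im\bar\theta}\Big[H^+_l(z(\theta))H^-_{l'}(z(\theta'))-H^-_l(z(\theta))H^+_{l'}(z(\theta'))\Big].$$

The $\lambda$-derivative of either phase is $\Delta(1+O(\epsilon))+O(X^Ch^2)$. Summation by parts shows that the kernel is negligible for $|\Delta|>X^Ch$. In the remaining range, $|\zeta|\lesssim X^C$.

Expand about $(\lambda,\bar z)$, with $\lambda=\bar z\cos\alpha$. By symmetry there are no quadratic terms in the phase and no linear terms in the modulus. The two products are
$$\frac{2}{\pi\bar z\sin\alpha}\,e^{\pm i(\zeta\sin\alpha-m\alpha)}\Big(1+O\big((1+|m|+|\zeta|)^3/k^2\big)\Big).$$

*The errors.* For $m\ne0$, one integration by parts in $\varphi$ gives $\sum_\lambda|\hat a(m,\lambda)|\lesssim X^Ch^{-2}/|m|$. The relative error is $O(X^Ch^3)$, so the error in the kernel is $O(X^Ch)$.

On one strip, this error has Hilbert–Schmidt norm $O(X^Ch^2)$ as a map into $L^2$. The values of $\lambda$ for one curve lie in a range $O(kh)$, so a $y$-derivative costs a factor $X^C/h$. By interpolation, the Hilbert–Schmidt norm into $H^{3/4}$ is $O(X^Ch^{5/4})$.

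For $m=0$ the error in the kernel is $O(X^Ch^3)$, and a derivative costs $X^C/h^2$. This contribution is smaller.

*The main term.* Sum over $m$, and replace the sum over $\lambda$ by an integral. The other terms of Poisson's formula are negligible. Put $\tan\gamma=\zeta/(\bar z\Delta)$, and substitute $\alpha=\beta\pm\gamma$ in the two products. Their phases and their Jacobians then coincide, and we obtain
$$\frac{k}{2\pi}\int d\beta\,e^{i\mu\Delta}\big[a(\varphi_1,l_1)-a(\varphi_2,l_2)\big].\tag{13}$$
Here $\mu$ and the two chords are those of (1), with $(\theta,z,\dot z)$ replaced by $(\bar\theta,\bar z,\zeta/\Delta)$. This is classical reflection from the secant through $\theta$ and $\theta'$.

The values of $\mathcal E$ on the two chords always differ by $O(X^C)$. So for each curve the bracket is supported on a $\mu$-interval of length $O(X^C/h)$. In the profile variables $y,y'$, the kernel (13) is bounded by $X^C$ times the size of the bracket.

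Suppose that the strip is farther than $hX^C$ from the cell boundaries. Then there are three sources of mismatch between the two values of $\mathcal E$:

- A true bounce changes $\mathcal E$ by $O(xh^3)$.
- Replacing the tangent by the secant changes $\bar z$ and $\dot z$ by $O(k\epsilon\Delta^2)$, and hence $\mathcal E$ by $O(X^Ch^2)$.
- Replacing $k$ by $k_0$ shifts $P$ on both chords by $O(h^2)$. Their values of $\partial_P\mathcal H$ agree up to $O(h)$, so the difference in $\mathcal E$ changes by $O(xh^2)$.

These bounds also hold after differentiation in $y$ and $\eta$. The Hilbert–Schmidt norm into $H^1$ is therefore $O(X^Ch^2)$ on such a strip.

On the remaining $O(X^C)$ strips the bracket is bounded. The only nonsmooth quantity is the secant slope near the kink. The bounds on $r''$ show that the $y$- and $y'$-derivatives of $h\zeta/\Delta$ are $O\big(x+x/(|y|+|y'|)\big)$.

This function is locally in $L^{8/5}(\mathbb R^2)$, and $W^{1,8/5}(\mathbb R^2)\subset H^{3/4}(\mathbb R^2)$. So on these strips the Hilbert–Schmidt norm into $H^{3/4}$ is $O(X^C)$.

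Differentiation in $k$ preserves all these estimates. In (13) it changes the phase by $O(\Delta)$ and rescales $l_1$ and $l_2$ together. In the Hankel products it changes the phase by $O((|m|+|\zeta|)/k)$.

We apply (6) on each strip, and sum the small terms over the $O(1/h)$ strips by (9). This proves Lemma 1. ∎

### B. Propagation of wave packets

A *packet* is a function $w$ whose Schwartz seminorms of order $n$ are $O(M^{C(n+1)})$. To a chord $(\varphi,l)$ we attach the coefficients
$$c_{l'}\propto e^{-il'\varphi}\,\hat w(h(l'-l)),\qquad l'\text{ even},$$
with negligible tails removed. By nonstationary phase, $B_\pm\mathbf c$ is negligible except near $\theta=\varphi\pm\alpha$. There we expand the phase $l'\theta\pm\vartheta(l',z(\theta))$ in $y$ and $\eta$. The modulus $|H|$ is constant up to a relative error $O(h^2M^C)$.

*Rule (10).* Take $l=l_*$, and let the chord join consecutive points $\theta_i=2i\beta_0$ modulo $\pi$. We have $\alpha=\beta_0+hP_*/s+O(h^2)$. We also have
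$$z(\theta_i+hy)-z(\theta_i)=x\rho_i(y)+O(hM^C),$$
where $\rho_0=|y|$ and $\rho_i=y\cos\theta_i$ for $0<\theta_i<\pi$.

So if $-B_-\mathbf c$ has the profile $e^{-isx\rho_i}w(y)$, then $B_+\mathbf c$ has the profile
$$e^{i\chi_i+isx\rho_{i+1}}\,w(y-d/q),$$
with a real constant $\chi_i$. We compose $q$ such steps. The linear phases cancel, because $\sum_{i\ne0}\cos\theta_i=0$, and we obtain (10).

The error is $O(hM^C)$ in $L^2$. It is $O(M^C)$ in $H^1$, since the wall is Lipschitz. By interpolation it is $O(h^{3/8}M^C)$ in $H^{5/8}$.

*Rule (11).* Now centre the profiles on the bounces $(\theta_t,\mu_t)$ of the reference orbit. The linear terms of the phase vanish by (1). On an arc, the coefficient of $y\eta$ is $1+O(h^2)$, and the cubic terms are $O(h^2M^C)$.

Hence a chord transforms the profile at bounce $t$ into the profile at bounce $t+1$ by the operator
$$e^{i\chi_t}\exp\Big(\frac i2hxs\rho''(\theta_{t+1})y^2\Big)\exp\Big(\frac{ih}{xs}\eta^2\Big)\exp\Big(\frac i2hxs\rho''(\theta_t)y^2\Big),$$
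with an error $O(h^2M^C)$ in $H^1$. We define the successive packets by these operators exactly. There are $O(X^C/h)$ bounces, so the mismatches add up to $O(hM^C)$.

The product of these operators is metaplectic. Its classical matrix is the linearized pendulum flow, up to $O(hM^C)$. The partial products have matrices of size $O(X^C)$.

At departure and arrival the centres are $(y_+,\eta_0)$ and $(-y_+,\eta_0)$. The frequency is the same at both ends, by the symmetry of the orbit. Conservation of $\mathcal H$ gives $\eta_0=\kappa y_+/d+O(X^C)$, so $b_0$ is a packet about the first centre.

Its width stays below a power of $M$ that does not depend on $C_1$. We fix $C_1$ above this power, so that the packet never touches the kink.

Since $S_+'(y_+)=S_-'(-y_+)$, the operator $e^{-iS_-}\mathcal Me^{iS_+}$ does not shift the central frequency. It remains to find its matrix, up to $O(hM^C)$.

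The velocity of the pendulum, per $q$ bounces, is $(d,\kappa)$ at departure and $(d,-\kappa)$ at arrival. After the chirps $S_\pm$ are removed, both become $(d,0)$. The matrix is therefore a shear that preserves $\eta$.

A change $\delta\eta$ at departure changes the energy by $-dh\,\delta\eta/x$. The number of $q$-bounce periods in the crossing, $T/h$, then changes by $d|T'|\delta\eta/x$. The arrival position shifts by $-d^2|T'|\delta\eta/x$.

So the operator is a Fourier multiplier whose phase has the quadratic part $d^2|T'|\eta^2/2x$. At $\eta=2\pi j/d$ this equals $2\pi^2|T'|j^2/x$. By (2) it is $\pi(1+\nu)j^2$, which proves (11).

### C. Small denominators

We prove Lemma 2. Shift the harmonics by $j_0$. Modulo $2\pi$,
$$\Theta(j_0+j)=\Theta(j_0)+2\pi\omega j+\pi\nu j^2,\qquad\omega=\frac{\Theta_1+\pi}{2\pi}+\nu j_0 .$$
As $j_0$ varies, $\omega$ runs over a grid of spacing $\nu$ on the circle.

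Let $\bar v$ be the mean of $v$, let $N=M^{1/5}$, and let $\|\cdot\|_{\mathbb Z}$ be the distance to the integers. We require that
$$\sum_{j=1}^M\frac1{j\|j\omega\|_{\mathbb Z}}\le M^{1/200},\qquad\Big\|\frac{\Theta(j_0+j)+\bar v}{2\pi}\Big\|_{\mathbb Z}\ge N^{-2}\quad(|j|\le N).\tag{14}$$

Consider the first condition. A fraction $O(1/M)$ of the locations has $\|j\omega\|_{\mathbb Z}<M^{-2}$ for some $j\le M$. Over the other locations the sum has mean $O(\ln^2M)$. By Markov's inequality the condition fails for a fraction $O(M^{-1/300})$.

For the second condition, note that $\Theta/2\pi$ is, modulo 1, a polynomial with second derivative $\nu$. The van der Corput and Erdős–Turán inequalities [21] bound its discrepancy over $1/\nu$ consecutive integers by $O(\nu^{1/3})$. The condition thus fails for a fraction $O(N(N^{-2}+\nu^{1/3}))=O(1/N)$.

Assume (14). The Fourier coefficients of $v$ are $-\kappa d/2\pi^2j^2$ for $j\ne0$. Its truncation $v_M$ to $|j|\le M$ therefore satisfies $\|v-v_M\|_{H^1}\lesssim XM^{-1/2}$.

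Solve $u(\tau)-u(\tau+\omega)=v_M(\tau)-\bar v$ by Fourier series. By (14), $\sup|u'|\lesssim XM^{1/200}$. The same bound holds for the norm of multiplication by $e^{\pm iu}$ on $H^{5/8}$ and on $H^{3/4}$.

Put $\Psi=e^{iu}\Phi$, and omit the term $\pi\nu j^2$ for the moment. Then
$$(e^{i\Theta}-e^{-iv})\Psi=e^{iu(\tau+\omega)}\Big[e^{i\Theta(j_0)}\Phi(\tau+\omega)-e^{-i\bar v}e^{-i(v-v_M)}\Phi(\tau)\Big].$$
With $\tilde F=e^{-iu(\tau+\omega)}F$, we choose
$$\Phi_j=\frac{\tilde F_j}{e^{i\Theta(j_0)+2\pi i\omega j}-e^{-i\bar v}}\quad(|j|\le N),$$
and $\Phi_j=0$ otherwise. By (14) the denominators are $\gtrsim N^{-2}$.

There are three errors in $H^{5/8}$, each relative to $\|F\|_{3/4}$:

- The harmonics of $\tilde F$ beyond $N$ give $X^2M^{1/100}N^{-1/8}=X^2M^{-3/200}$.
- The factor $e^{-i(v-v_M)}-1$ gives $X^3M^{1/100}N^2M^{-1/2}=X^3M^{-9/100}$.
- The omitted twist gives $\nu\|\Psi\|_{H^3}\lesssim\nu M^3N^2$.

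In the last line we used that $u$ and $\Phi$ have degree at most $M$, and that $\sup|u'|\lesssim M$. The same facts give the stated bounds on all derivatives of $\Psi$. ∎

## VIII. CONCLUSIONS

The flux criterion tells when a classical cantorus ceases to confine a quantum state. It does not tell when the last barrier disappears. We stress two points.

a) The stadium has barriers in angular momentum up to $k=\epsilon^{-3/2-c}$, where the classical flux is a growing power of $1/\epsilon$. They lie inside the stochastic layers, at positions fixed by condition (2), which involves Planck's constant. They confine states for many Heisenberg times. This holds for every small $\epsilon$, with no random phases and no average over the shape.

b) Almost all eigenstates in this range satisfy $\sigma_n=o(\mathcal N_n)$. The regime of ergodic states with Wigner statistics therefore cannot begin before the level number $k^2/16\sim\epsilon^{-3-2c}$.

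The result has limits. The exponent $c$ is small and has not been optimized, whereas the ergodicity border proposed in [4] corresponds to $c=1$. We do not derive the law $\sigma\sim k\epsilon^{5/2}$. Finally, (3) is unconditional, but the conclusion $\sigma_n\to0$ requires that the clusters $\mathcal N_n$ stay bounded for most levels. This is expected from the observed spacing distributions [3,4], but it is not proved here.
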